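\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{defn}{Definition}
\newtheorem{problem}[defn]{Problem}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\smu}{s_{\mu,\epsilon}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Cp}{\mathcal{C}}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Universal Sampling in Higher Dimensions:\\ Sharp Bounds and the Cost of a Curved Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
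A signal on an interval whose spectral prior has statistical dimension $s$ can be reconstructed from $\tilde O(s)$ noisy samples, drawn from a distribution that ignores the prior. This theorem of Avron et al.\ left open what happens in the plane and in space, where most kriging and imaging take place.

We determine the worst-case cost of spectrum-blind sampling over convex domains in every dimension, up to powers of $\log s$. For accuracy $\epsilon$, let $\ell\approx\min\{s,\log(1/\epsilon)\}$. The cost is $s\,\ell^{1/3}$ in the plane and $(s\ell)^{(d-1)/2}$ in dimension $d\ge3$. The upper bounds use an explicit density and kernel ridge regression. The lower bounds hold on the Euclidean ball, even against adaptive samplers. Thus, at polynomially small error, nearly linear universal sampling is possible on all convex domains precisely when $d\le3$. A guarantee that is uniform in the accuracy, like the one on an interval, costs $s^{4/3}$ on the disc and $s^{d-1}$ on the ball for $d\geq 3$. We also characterize the convex domains on which it costs $s^{1+o(1)}$: they are those that polytopes with $a^{-o(1)}$ vertices approximate to accuracy $a$.

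The upper bounds rest on a new inequality for the leverage of small sets. The planar lower bound synthesizes evanescent waves from few real frequencies, chosen on an algebraic curve.
\end{abstract}

\section{Introduction}

Suppose that we want to map a field $y$ over a region $\Omega\subset\RR^d$ from noisy point measurements. The field has simple Fourier structure, described by a prior $\mu$ on its frequencies or, equivalently, by a stationary covariance kernel. Often the measurements must be made before $\mu$ is chosen, since the kernel is itself fitted to the data. This raises two questions.
\begin{enumerate}
\item How many measurements are needed when their locations may not depend on $\mu$?
\item Where should they be placed?
\end{enumerate}

\subsection{Universal sampling on an interval}

Avron, Kapralov, Musco, Musco, Velingker and Zandieh \cite{AKM19} answered both questions for $d=1$. If $\mu$ is known and has statistical dimension $s$, then $O(s\log s)$ samples suffice. If it is unknown, then $O(s\log^2s)$ samples still suffice, drawn with density roughly the reciprocal of the distance to the nearer endpoint. The accuracy enters only through $s$. One scheme therefore serves bandlimited, multiband and sparse signals, and all stationary Gaussian processes.

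\subsection{More general domains}

The first open problem of \cite{AKM19} is to extend this theory to higher dimensions, and its authors expected their methods to carry over. The bound for known $\mu$ does not use the dimension. The issue is whether one distribution can serve all priors.

It is useful to see what could go wrong. An interval has two boundary points, whereas a ball has many small disjoint caps. If a simple prior can place much of its complexity in any one cap, then a blind sampler must sample all of the caps densely. We need to know how much complexity fits in a cap.

\subsection{Our contributions}

\begin{enumerate}
\item We give a spectrum-blind sampling density for every convex body in every dimension (Theorem~\ref{thm:upper}). For $d\le3$ it uses $\tilde O(s\log(1/\epsilon))$ samples.
\item We prove that its sample complexity is optimal on the ball, up to powers of $\log s$, jointly in $s$ and $\epsilon$ (Theorem~\ref{thm:lower}). In particular, the theorem of \cite{AKM19} does not extend to the disc. For $d\ge4$ it fails even when $\epsilon$ is only polynomially small.
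\item We identify the convex bodies to which it does extend, up to a factor $s^{o(1)}$ (Theorem~\ref{thm:shape}). The criterion is approximability by polytopes.
\end{enumerate}

\section{Formal statement of results}

Throughout, $d\ge2$ is fixed and $\Omega\subset\RR^d$ is a convex body. We write $|E|$ for Lebesgue measure, $e_\xi(t)=e^{2\pi i\xi\cdot t}$, and $\|z\|_\Omega^2=|\Omega|^{-1}\int_\Omega|z|^2$. Implied constants may depend on $d$. The notations $\tilde O$ and $\tilde\Theta$ hide powers of $\log s$ only. The following is the problem of \cite{AKM19}, posed on $\Omega$.

\begin{problem}\label{prob:main}
Let $\mu$ be a probability measure on $\RR^d$, let $x\in L_2(\mu)$, and let $y=\mathcal F_\mu^*x=\int x(\xi)e_\xi\,d\mu(\xi)$. We may query $y+n$ at points of $\Omega$, where $n$ is an arbitrary fixed noise function. With probability at least $2/3$, return $\tilde y$ with
\[
\|y-\tilde y\|_\Omega^2\le\epsilon\|x\|_\mu^2+8\|n\|_\Omega^2.
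\]
\end{problem}

Our lower bounds remain true if $8$ is replaced by any larger constant.

\subsection{Sample complexity}

Let $\mathcal K_\mu=\mathcal F_\mu^*\mathcal F_\mu$ be the integral operator with kernel $k_\mu(t,t')=\int e_\xi(t-t')\,d\mu(\xi)$, for the uniform probability measure on $\Omega$. The \emph{statistical dimension} is $\smu=\tr\big(\mathcal K_\mu(\mathcal K_\mu+\epsilon\I)^{-1}\big)$.

\begin{defn}[Spectrum-blind sample complexity]
Let $q_\Omega(s,\epsilon)$ be the least number of queries with which one method solves Problem~\ref{prob:main} for all $\mu$ with $\smu\le s$, and is told $\mu$ only after its last query. The queries may be randomized and adaptive. Let $q_\Omega(s)=\sup_{0<\epsilon\le1}q_\Omega(s,\epsilon)$.
\end{defn}

We always take $s\ge2$ and put
\[
\ell=\min\{s,\ \log(e+1/\epsilon)\}.
\]

\begin{theorem}[Main result, sampling distribution]\label{thm:upper}
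There is a density on $\Omega$, depending only on $\Omega$, $s$ and $\ell$, with the following property. For every $\mu$ with $\smu\le s$, kernel ridge regression solves Problem~\ref{prob:main} from
\[
q=O\big(s\,\ell^{1/3}\log^3s\big)\quad(d=2),\qquad\qquad q=O\big((s\ell)^{(d-1)/2}\log^2s\big)\quad(d\ge3)
\]
independent samples of this density. With $\ell$ replaced by $s$, one density works for all $\epsilon$.
\end{theorem}

\begin{theorem}[Main result, lower bound]\label{thm:lower}
There is $C=C(d)$ such that, for the Euclidean ball $\BB$, all large $s$, and all $\epsilon\le s^{-C}$,
\[
q_\BB(s,\epsilon)\ge\frac{s\,\ell^{1/3}}{\log^Cs}\quad(d=2),\qquad\qquad q_\BB(s,\epsilon)\ge\frac{(s\ell)^{(d-1)/2}}{\log^Cs}\quad(d\ge3).
\]
\end{theorem}

Some restriction on $\epsilon$ is necessary, because $O(\epsilon^{-1}\log(2/\epsilon))$ uniform samples always suffice. Table~\ref{tab} shows the two extreme regimes.

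\begin{table}[h]
\centering
\begin{tabular}{lcc}
\toprule
Domain & $\epsilon=s^{-C}$ & Worst case over $\epsilon$\\
\midrule
Interval \cite{AKM19}; any fixed polytope & $s$ & $s$\\
Disc & $s$ & $s^{4/3}$\\
Ball, $d=3$ & $s$ & $s^2$\\
Ball, $d\ge4$ & $s^{(d-1)/2}$ & $s^{d-1}$\\
\bottomrule
\end{tabular}
\caption{Spectrum-blind sample complexity up to powers of $\log s$. In each dimension, no convex body is harder than the ball.}\label{tab}
\end{table}

To describe individual domains, put the centroid of $\Omega$ at the origin, or use any other fixed interior point. Let $N_\Omega(a)$ be the least number of vertices of a polytope $P$ with $\Omega\subseteq P\subseteq(1+a)\Omega$.

\begin{theorem}[Main result, dependence on the domain]\label{thm:shape}
For every convex body $\Omega$ there are $c,C>0$ such that, for large $s$,
\[
\frac{s\,N_\Omega(s^{-1/7})}{\log^Cs}\ \le\ q_\Omega(s)\ \le\ C\,s\,N_\Omega(c\,s^{-2})^{d+1}\log^{d+1}s.
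\]
Consequently, $q_\Omega(s)=s^{1+o(1)}$ if and only if $N_\Omega(a)=a^{-o(1)}$ as $a\to0$.
\end{theorem}

The criterion holds for polytopes. It fails for cylinders over a disc and for all bodies with $C^2$ boundary.

The proofs also settle the total leverage of Fourier-sparse functions on the ball. This is the multivariate form of the quantity studied in \cite{CP19,EMM20}.

\begin{corollary}\label{cor:sparse}
Let $f$ range over nonzero sums of $s$ characters $e_\xi$, with arbitrary $\xi\in\RR^d$. Then
\[
\int_\BB\ \sup_f\frac{|f(t)|^2}{\int_\BB|f|^2}\,dt=\begin{cases}\tilde\Theta(s^{4/3})&d=2,\\ \tilde\Theta(s^{d-1})&d\ge3.\end{cases}
\]
\end{corollary}

\subsection{Algorithmic complexity}

The density of Theorem~\ref{thm:upper} is given in \eqref{eq:density}. On the unit disc and the three-dimensional unit ball, one may take it proportional to $\big(1-|t|+\frac1{s\ell}\big)^{-1}$. Reconstruction solves one weighted kernel ridge regression problem, using $q^2$ evaluations of $k_\mu$ and $O(q^3)$ arithmetic operations.

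\subsection{Our approach}

As in \cite{AKM19}, it suffices to bound the ridge leverage function $\tau$ by a function that does not depend on $\mu$. We first bound the \emph{mass} $\tau(E)=\int_E\tau$ of a set. Besides $\tau(E)\le s$, we prove that
\begin{align*}
\tau(E)&\lesssim s\ell\delta&&\text{if $E$ lies within distance $\delta$ of the boundary},\\
\tau(E)&\lesssim s\log(2\ell)\,(\ell^{d-1}|E|)^{1/(d+1)}&&\text{for every }E.
\end{align*}
The second bound is the main step. A comparison of Gram determinants shows that each cluster of frequencies keeps most of its Fourier mass nearby. The total mass equals the number of frequencies, so little is left for the rest of frequency space. An uncertainty principle then limits the mass of a small set. Translation invariance converts the mass bounds into pointwise bounds.

For $d\ge3$, Chebyshev polynomials in one direction give a matching lower bound. In the plane they give only a nearly linear bound, and a different phenomenon takes over. We show that $k$ frequencies on a suitable curve approximately span a large family of evanescent waves. These waves form spikes of width about $1/k$ throughout a cap of depth $k^{-2/3}$. The cap has area $1/k$, so it holds about $k$ disjoint spikes. The disc has $k^{1/3}$ disjoint caps of this depth, which explains the exponent $4/3$.

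\subsection{Roadmap}

Section~\ref{sec:notation} fixes notation. Section~\ref{sec:regression} reduces the problem to leverage bounds for sparse functions. Section~\ref{sec:upper} proves the upper bounds and Section~\ref{sec:lower} the lower bounds. Appendix~\ref{app:prior} discusses earlier work and the origins of our tools.

\section{Notation}\label{sec:notation}

The letters $c,C$ denote positive constants depending only on $d$, and $A\lesssim B$ means $A\le CB$. Problem~\ref{prob:main} is affinely invariant. By John's theorem we may assume $\BB\subseteq\Omega\subseteq d\BB$, with $\BB$ the unit ball. Moving the origin within the interior of $\Omega$ only rescales the argument of $N_\Omega$ by bounded factors. The proof of Theorem~\ref{thm:shape} allows for this.

Call a convex body $K$ \emph{round} if $\frac12\BB\subseteq K\subseteq2d\BB$. The outer radius affects only constants, so results for round bodies also apply to $(1+a)K$ for $a\le1$. Let $\|t\|_K=\inf\{r>0:t\in rK\}$. For $t$ in the interior of $K$ put
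\[
\delta_K(t)=1-\|t\|_K,\qquad M_K(t)=(K-t)\cap(t-K),\qquad v_K(t)=|M_K(t)|.
\]
The set $t+M_K(t)$ is the \emph{Macbeath region} of $t$. For the ball, $v\asymp\delta^{(d+1)/2}$.

\paragraph{Ridge leverage.}
Fix $\mu$ and $\lambda=\epsilon|\Omega|$. Let $\varphi_t(\xi)=\overline{e_\xi(t)}$, and for a bounded set $K$ define
\[
\G_K=\int_K\varphi_t\otimes\varphi_t\,dt,\qquad\tau_K(t)=\langle\varphi_t,(\G_K+\lambda\I)^{-1}\varphi_t\rangle_\mu,\qquad\tau_K(E)=\int_E\tau_K.
\]
Put $s_K=\tau_K(K)=\tr(\G_K(\G_K+\lambda\I)^{-1})$, so that $s_\Omega=\smu$. Operator monotonicity and translation invariance give
\begin{equation}\label{eq:mono}
\tau_K\le\tau_{K'}\ \text{ and }\ s_{K'}\le s_K\quad\text{for }K'\subseteq K,\qquad\qquad\tau_{K+h}(t+h)=\tau_K(t).
\end{equation}
It follows that $s_{K\cup K'}\le s_K+s_{K'}$. Since $O(1)$ translates of $\Omega$ cover any round body, $\smu\le s$ implies $s_K\lesssim s$ for all round $K$.

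\paragraph{Sparse leverage.}
For a finite set $\Lambda\subset\RR^d$, let $V_\Lambda$ be the span of $\{e_\xi:\xi\in\Lambda\}$, and let $G_K^\Lambda$ be the Gram matrix of these characters in $L_2(K,dt)$. If $f_1,\dots,f_{|\Lambda|}$ is an orthonormal basis of $V_\Lambda$ in $L_2(K,dt)$, put
\[
\tau_K^\Lambda(t)=\sum_i|f_i(t)|^2=\sup_{f\in V_\Lambda\setminus\{0\}}\frac{|f(t)|^2}{\int_K|f|^2},\qquad\kappa_K^\Lambda=\sup_{t\in\RR^d}\tau_K^\Lambda(t),\qquad\ell_K^\Lambda=\min\{|\Lambda|,\log(e+\kappa_K^\Lambda)\}.
\]
The number $\ell_K^\Lambda$ does not increase when $\Lambda$ shrinks or $K$ grows.

\section{Function fitting with least squares regression}\label{sec:regression}

The reduction from regression to leverage is that of \cite{AKM19}. We repeat it to show that the dimension plays no role.

\begin{claim}\label{clm:sampling}
Suppose that $\bar\tau\ge\tau_\Omega$ on $\Omega$ and $\bar s=\int_\Omega\bar\tau\ge2$. Then Problem~\ref{prob:main} can be solved from $q=O(\bar s\log\bar s)$ independent samples with density $p=\bar\tau/\bar s$.
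\end{claim}

\begin{proof}
Let $\mathcal A=\G_\Omega+\frac\lambda2\I$ and $\widehat\G=\frac1q\sum_i(\varphi_{t_i}\otimes\varphi_{t_i})/p(t_i)$. The operator $\mathcal A^{-1/2}\widehat\G\mathcal A^{-1/2}$ is an average of independent positive rank-one operators of norm at most $2\bar s$. Their mean is at most $\I$ and has trace at most $2\bar s$. By the operator Bernstein inequality \cite{Min17} (see \cite[Appendix B]{AKM19}), such an average differs from its mean by more than $1/2$ in norm with probability $O(\bar se^{-cq/\bar s})$. So $\widehat\G+\frac\lambda2\I\succeq\frac12\mathcal A$ with probability $0.99$.

Let $\tilde g$ minimize
\[
J(g)=\frac1q\sum_i\frac{|[\mathcal F_\mu^*g](t_i)-y(t_i)-n(t_i)|^2}{p(t_i)}+\frac\lambda2\|g\|_\mu^2,
\]
and let $\tilde y=\mathcal F_\mu^*\tilde g$. Then
\[
J(x)\ge J(x)-J(\tilde g)=\big\langle x-\tilde g,(\widehat\G+\tfrac\lambda2\I)(x-\tilde g)\big\rangle_\mu\ge\tfrac12\int_\Omega|y-\tilde y|^2.
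\]
By Markov's inequality, $J(x)\le4\int_\Omega|n|^2+\frac\lambda2\|x\|_\mu^2$ with probability $3/4$. Multiply by $2/|\Omega|$.
\end{proof}

Ridge leverage is an average of sparse leverage. The identity in the next lemma is known from determinantal sampling \cite{MDK20,DKM20}.

\begin{lemma}[Reduction to sparse functions]\label{lem:dpp}
Let $K$ be round, let $\mu$ be finitely supported, and suppose that $s_K\lesssim s$. There is a random finite set $\Lambda$ with
\[
\E\,\tau_K^\Lambda=\tau_K,\qquad\E\,|\Lambda|^4\lesssim s^4,\qquad\E\,(\ell_K^\Lambda)^4\lesssim\ell^4.
\]
\end{lemma}

\begin{proof}
Let $u_t$ be the vector with entries $\sqrt{\mu(\xi)/\lambda}\;\overline{e_\xi(t)}$, indexed by the atoms of $\mu$. Put $L=\int_Ku_tu_t^*\,dt$, which is positive definite. Choose $\Lambda$ with probability $\det L_\Lambda/\det(I+L)$, where $L_\Lambda$ is a principal submatrix. Differentiating $\sum_\Lambda\det L_\Lambda=\det(I+L)$ in $L$ gives
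\[
\E\,L_\Lambda^{-1}=(I+L)^{-1},
\]
where $L_\Lambda^{-1}$ is padded with zeros. Since $\tau_K^\Lambda(t)=u_t^*L_\Lambda^{-1}u_t$ and $\tau_K(t)=u_t^*(I+L)^{-1}u_t$, the first assertion follows.

The generating function of $|\Lambda|$ is $\det(I+zL)/\det(I+L)$. Thus $|\Lambda|$ is distributed as a sum of independent Bernoulli variables with total mean $s_K$. This gives the second assertion.

For the third, let $Z=\tr(G_K^\Lambda)^{-1}=\sum_\xi\frac{\mu(\xi)}\lambda(L_\Lambda^{-1})_{\xi\xi}$. Then $\E Z\le1/\lambda$. The diagonal entries of $G_K^\Lambda$ equal $|K|$, so $|\Lambda|\le|K|Z$, and $\kappa_K^\Lambda\le|\Lambda|Z\le|K|Z^2$. Hence $\E\sqrt{\kappa_K^\Lambda}\lesssim1/\epsilon$. By Markov's inequality, $\E\log^4(e+\kappa_K^\Lambda)\lesssim\log^4(e+1/\epsilon)$. Combine this with $\ell_K^\Lambda\le|\Lambda|$.
\end{proof}

\section{A near-optimal spectrum-blind sampling distribution}\label{sec:upper}

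In Sections~\ref{sec:shell} and~\ref{sec:small}, $K$ is round, $k=|\Lambda|\ge1$, and $\ell_\Lambda=\ell_K^\Lambda$.

\subsection{Leverage near the boundary}\label{sec:shell}

\begin{lemma}\label{lem:translates}
If the sets $E+jh$, $0\le j<m$, are pairwise disjoint subsets of $K$, then $\tau_K^\Lambda(E)\lesssim k\ell_\Lambda/m$.
\end{lemma}

\begin{proof}
Assume $|E|>0$. Let $H_E$ be the Hermitian form $f\mapsto\int_E|f|^2$ on $V_\Lambda$, and let $U$ be translation by $h$. The eigenvalues of $U$ are unimodular. For $0<r<1$, the form $H=\sum_{j\ge0}r^jH_{E+jh}$ satisfies $H=H_E+rU^*HU$. Since $\det(H^{-1}U^*HU)=1$, the inequality of arithmetic and geometric means gives
\[
\tr(H^{-1}H_E)=k-r\tr(H^{-1}U^*HU)\le k(1-r).
\]
Also $\tau_K^\Lambda(E)=\tr(H_K^{-1}H_E)$. It therefore suffices to find $r$ with $H\preceq CH_K$ and $1-r\lesssim\ell_\Lambda/m$. We give one choice for each term in the minimum defining $\ell_\Lambda$.

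First let $A=\log(e+\kappa_K^\Lambda)$ and $r=e^{-A/m}$. The terms of $H$ with $j<m$ sum to at most $H_K$. The others sum to at most $\frac{r^m}{1-r}|E|\kappa_K^\Lambda H_K\preceq2|K|H_K$, because $1/(1-r)\le2m$ and $m|E|\le|K|$.

For the second choice, assume $m\ge k$, since otherwise $\tau_K^\Lambda(E)\le k\le k^2/m$. Every sequence $g(j)=\sum_{l=1}^kc_lz_l^j$ with $|z_l|=1$ satisfies
\begin{equation}\label{eq:turan}
|g(j)|\le3^j\max_{0\le i<k}|g(i)|\qquad(j\ge0).
\end{equation}
Indeed, normalize the maximum to $1$, and put $g_0=g$ and $g_l(j)=g_{l-1}(j+1)-z_lg_{l-1}(j)$. Then $g_k=0$ and $|g_l(0)|\le2^l$. Induction on $j$ gives $|g_l(j)|\le2^l3^j$.

Let $b=\lfloor m/k\rfloor$ and $r=18^{-1/b}$. For $f\in V_\Lambda$, $t\in E$ and $0\le i<b$, apply \eqref{eq:turan} to $g(j)=f(t+(i+jb)h)$. We get $\sum_{j\ge0}r^{i+jb}|g(j)|^2\le2\sum_{j<k}|g(j)|^2$. Summing over $i$ and integrating over $t$ gives $H\preceq2H_K$. Finally, $1-r\le3/b\le6k/m$.
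\end{proof}

\begin{corollary}\label{cor:shell}
For $0<a\le1$,
\[
\tau_K^\Lambda\big(K\setminus(1-a)K\big)\lesssim k\ell_\Lambda a\qquad\text{and}\qquad\log\frac{\det G^\Lambda_{(1+a)K}}{\det G_K^\Lambda}\lesssim k\ell_\Lambda a.
\]
\end{corollary}

\begin{proof}
Divide $K\setminus(1-a)K$ into $O(1)$ pieces of diameter at most $1/8$. Fix a piece $E$ and a point $p\in E$. For $t\in E$ and $0\le\theta\le1$,
\[
\|t-\theta p\|_K\le(1-\theta)\|t\|_K+\theta\|t-p\|_K\le1-\theta/2.
\]
With $h=-2ap$, the sets $E+jh$ for $1\le j\le1/(2a)$ thus lie in $(1-a)K$, and so miss $E$. Hence the translates with $0\le j\le1/(2a)$ are pairwise disjoint, and Lemma~\ref{lem:translates} gives the first bound.

For the second, pass from $K$ to $(1+a)K$ by $m$ equal dilations, with $m$ large. For consecutive bodies $K_1\subset K_2$, the matrix $T=(G_{K_2}^\Lambda)^{-1}G_{K_2\setminus K_1}^\Lambda$ has nonnegative eigenvalues. By the first bound their sum is $O(k\ell_\Lambda a/m)\le1/2$. Therefore $\log(\det G_{K_2}^\Lambda/\det G_{K_1}^\Lambda)=-\log\det(I-T)\le2\tr T$. Sum over the steps.
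\end{proof}

\subsection{Leverage of small sets}\label{sec:small}

Extend an orthonormal basis $f_1,\dots,f_k$ of $V_\Lambda\subset L_2(K)$ by zero outside $K$, and put
\[
w_\Lambda(\xi)=\sum_i|\hat f_i(\xi)|^2,\qquad\hat f(\xi)=\int f\,\overline{e_\xi}.
\]
This is the squared norm of the projection of $e_\xi$ onto $V_\Lambda$. It therefore increases with $\Lambda$, and $\int w_\Lambda=k$ by Plancherel's theorem. We show that $w_\Lambda$ is close to the counting measure of $\Lambda$.

\begin{lemma}[Trace formula]\label{lem:trace}
If $\omega(\xi)=\int\psi(h)e^{-2\pi i\xi\cdot h}\,dh$ with $\psi\in L_1(\RR^d)$, then
\[
\Big|\int\omega\,w_\Lambda-\sum_{\xi\in\Lambda}\omega(\xi)\Big|\lesssim k\ell_\Lambda\int|h|\,|\psi(h)|\,dh.
\]
\end{lemma}

\begin{proof}
It suffices to prove the bound $Ck\ell_\Lambda|h|$ for $\omega(\xi)=e^{-2\pi i\xi\cdot h}$. This is trivial if $|h|>1/2$. Otherwise $K^+=(1+2|h|)K$ contains $K$ and $K+h$.

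Enumerate $\Lambda$ as $\xi_1,\dots,\xi_k$. Let $f_i$ and $f_i^+$ be the Gram--Schmidt bases obtained from $e_{\xi_1},\dots,e_{\xi_k}$ on $K$ and on $K^+$, extended by zero. Let $\Delta_i\le\Delta_i^+$ be the corresponding distances from $e_{\xi_i}$ to the span of its predecessors. Then $\hat f_i(\xi_j)=0$ for $j<i$, and $\hat f_i(\xi_i)=\Delta_i$. On $K^+$, the function $f_i^+$ equals $e_{\xi_i}/\Delta_i^+$ plus a combination of earlier characters.

For $|z|=1$, let $g_i=f_i+zf_i(\cdot-h)$. It is supported in $K^+$, and $\hat g_i=D\hat f_i$ with $D=1+z\omega$. Thus
\[
\|g_i\|_2\ge\Big|\int g_i\overline{f_i^+}\Big|=|D(\xi_i)|\,\Delta_i/\Delta_i^+.
\]
Square and sum over $i$. Using $|D|\le2$ and $1-u\le\log(1/u)$, we get
\[
\int|D|^2w_\Lambda\ge\sum_i|D(\xi_i)|^2-4\sum_i\log\frac{(\Delta_i^+)^2}{\Delta_i^2}=\sum_i|D(\xi_i)|^2-4\log\frac{\det G_{K^+}^\Lambda}{\det G_K^\Lambda}.
\]
The last term is $O(k\ell_\Lambda|h|)$ by Corollary~\ref{cor:shell}. Now $|D|^2=2+2\Re(z\omega)$, and the constant terms cancel because $\int w_\Lambda=k$. The result follows since $z$ is arbitrary.
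\end{proof}

\begin{theorem}[Small set inequality]\label{thm:small}
For every measurable $E\subseteq K$,
\[
\tau_K^\Lambda(E)\lesssim k\log(2\ell_\Lambda)\,\big(\ell_\Lambda^{d-1}|E|\big)^{1/(d+1)}.
\]
\end{theorem}

\begin{proof}
Fix $\rho>0$. For a dyadic cube $I$ in frequency space, let $r_I$ be its side, $3I$ its concentric triple, $\Lambda_I=\Lambda\cap3I$, and $k_I=|\Lambda_I|$. Let $\mathcal J$ be the family of maximal dyadic cubes satisfying
\[
r_I\le\rho\min\{k_I,\ell_\Lambda\}.
\]
This finite family covers $\Lambda$, and its sides lie in $(\rho/2,\rho\ell_\Lambda]$. The parent of $I\in\mathcal J$ violates the condition, so $\min\{k_I,\ell_\Lambda\}<2r_I/\rho$. A point lies in $O(1)$ triples of each side length, so $\sum_{\mathcal J}k_I\lesssim k\log(2\ell_\Lambda)$. The set $S=\bigcup_{\mathcal J}3I$ therefore has
\begin{equation}\label{eq:volume}
|S|\lesssim\sum_{\mathcal J}r_I^d\le\rho^d\ell_\Lambda^{d-1}\sum_{\mathcal J}k_I\lesssim k\log(2\ell_\Lambda)\,\rho^d\ell_\Lambda^{d-1}.
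\end{equation}

We next show that $S$ carries most of $w_\Lambda$. Take rescaled copies $\chi_I$ of one smooth bump, with $0\le\chi_I\le1$, equal to $1$ on $I$ and supported in $3I$. Order $\mathcal J$ by nonincreasing side and put
\[
\omega_I=\chi_I\prod_{J\text{ before }I}(1-\chi_J).
\]
Then $\sum_I\omega_I=1-\prod_I(1-\chi_I)$ is at most $1_S$, and equals $1$ on $\Lambda$. At any point, the cubes $J$ no later than $I$ whose triples contain that point satisfy $\sum r_J^{-1}\lesssim r_I^{-1}$. By the Leibniz rule, the derivatives of $\omega_I$ of order $j\le d+2$ are $O(r_I^{-j})$. Its inverse Fourier transform $\psi_I$ thus satisfies $|\psi_I(h)|\lesssim r_I^d(1+r_I|h|)^{-d-2}$, and $\int|h||\psi_I|\lesssim1/r_I$.

Apply Lemma~\ref{lem:trace} to each set $\Lambda_I$ separately, and use $w_\Lambda\ge w_{\Lambda_I}$:
\[
\int_Sw_\Lambda\ge\sum_{\mathcal J}\int\omega_I\,w_{\Lambda_I}\ge\sum_{\mathcal J}\Big(\sum_{\xi\in\Lambda}\omega_I(\xi)-\frac{Ck_I\min\{k_I,\ell_\Lambda\}}{r_I}\Big)\ge k-\frac{Ck\log(2\ell_\Lambda)}\rho.
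\]
Since the total mass is $k$, this gives $\int_{S^c}w_\Lambda\lesssim k\log(2\ell_\Lambda)/\rho$.

Finally, let $\Pi$ be the Fourier multiplier with symbol $1_S$. Bessel's inequality gives $\sum_i|\Pi f_i(t)|^2\le|S|$ at every $t$. Splitting $f_i=\Pi f_i+(f_i-\Pi f_i)$ and using \eqref{eq:volume},
\[
\tau_K^\Lambda(E)\le2|E||S|+2\int_{S^c}w_\Lambda\lesssim k\log(2\ell_\Lambda)\big(\rho^d\ell_\Lambda^{d-1}|E|+\rho^{-1}\big).
\]
Choose $\rho=(\ell_\Lambda^{d-1}|E|)^{-1/(d+1)}$.
\end{proof}

\subsection{A pointwise leverage bound}

\begin{corollary}\label{cor:ridge}
Let $\mu$ be any prior with $\smu\lesssim s$, and let $K$ be round. For $0<a\le1$ and $E\subseteq K$,
\[
\tau_K\big(K\setminus(1-a)K\big)\lesssim s\ell a,\qquad\quad\tau_K(E)\lesssim s\log(2\ell)\,\big(\ell^{d-1}|E|\big)^{1/(d+1)}.
\]
\end{corollary}

\begin{proof}
For finitely supported $\mu$, average Corollary~\ref{cor:shell} and Theorem~\ref{thm:small} using Lemma~\ref{lem:dpp}. The moment bounds suffice by Cauchy--Schwarz, since $u^\gamma\log(2u)\lesssim\ell^\gamma\log(2\ell)(1+u/\ell)^2$ for $u\ge1$ and $0\le\gamma\le1$.

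In general, $\tau_K(E)=\tr(1_E\,\mathcal K(\mathcal K+\lambda\I)^{-1})$, where $\mathcal K=\int e_\xi\otimes e_\xi\,d\mu(\xi)$ acts on $L_2(K,dt)$. The integrand is bounded and continuous in trace norm, so finitely supported priors approximate $\mathcal K$ in that norm. By the resolvent identity, $\tau_K(E)$ and $s_K$ converge along the approximation.
\end{proof}

\begin{theorem}[Spectrum-blind leverage bound]\label{thm:pointwise}
Let $a=c/(s\ell)$ with $c$ small, and let $\Omega^+=(1+a)\Omega$. Write $\delta=\delta_{\Omega^+}$ and $v=v_{\Omega^+}$. For every $\epsilon>0$, every $\mu$ with $\smu\le s$, and every $t\in\Omega$,
\begin{equation}\label{eq:density}
\tau_\Omega(t)\le2\tau_{\Omega^+}(t)\le\bar\tau(t):=\frac{Cs}{v(t)}\min\Big\{1,\ \ \ell\,\delta(t),\ \ \log(2\ell)\big(\ell^{d-1}v(t)\big)^{1/(d+1)}\Big\}.
\end{equation}
The same statement holds with $\ell$ replaced by $s$ throughout.
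\end{theorem}

\begin{proof}
By Corollary~\ref{cor:ridge}, $\tau_{\Omega^+}(\Omega^+\setminus\Omega)\le1/2$. A positive operator is bounded by its trace, so $\G_{\Omega^+\setminus\Omega}\preceq\frac12(\G_{\Omega^+}+\lambda\I)$. Hence $\G_\Omega+\lambda\I\succeq\frac12(\G_{\Omega^+}+\lambda\I)$, which gives the first inequality.

Fix $t$, and let $M=M_{\Omega^+}(t)/(4d)$. This is a symmetric convex subset of $\frac12\BB$. The body $K=\bigcap_{h\in M}(\Omega^++h)$ is round. It contains $t+M$, because $t+2M\subseteq\Omega^+$. By \eqref{eq:mono}, every $h\in M$ satisfies
\[
\tau_{\Omega^+}(t)=\tau_{\Omega^++h}(t+h)\le\tau_K(t+h).
\]
Averaging over $h$ gives $\tau_{\Omega^+}(t)\le\tau_K(t+M)/|M|$, where $|M|\asymp v(t)$.

We bound the numerator in three ways. It is at most $s_K\lesssim s$. For $h\in M$ we have
\[
\|t+h\|_K\ge\|t+h\|_{\Omega^+}\ge2\|t\|_{\Omega^+}-\|t-h\|_{\Omega^+}\ge1-2\delta(t),
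\]
so the first bound of Corollary~\ref{cor:ridge} gives $O(s\ell\delta(t))$. The second bound of that corollary gives the third term. Every estimate used remains true when $\ell$ is increased to $s$.
\end{proof}

\subsection{Putting it all together}

It remains to integrate $\bar\tau$. The following is an integral form of a known packing bound for Macbeath regions \cite{AFM17}. We include a short proof.

\begin{lemma}\label{lem:layer}
Let $K$ be round, $0<\eta\le1$, and $Y=\{t:\eta/2<\delta_K(t)\le\eta\}$. Then $|Y|\lesssim\eta$ and $\int_Ydt/v_K(t)\lesssim\eta^{-(d-1)/2}$.
\end{lemma}

\begin{proof}
The first bound follows by scaling. For $\theta\in\RR^d$, consider the probability density proportional to $e^{\theta\cdot u}1_K(u)$, with mean $t(\theta)$ and covariance $\Sigma(\theta)$. The map $\theta\mapsto t(\theta)$ is a diffeomorphism onto the interior of $K$, with derivative $\Sigma$. The support of a log-concave distribution with mean $t$ and covariance $\Sigma$ contains $t+c\,\Sigma^{1/2}\BB$ \cite[Section 5]{LV07}. Therefore $v_K(t)\gtrsim\sqrt{\det\Sigma}$.

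Let $p$ maximize $\theta\cdot p$ over $K$. The function
\[
r\longmapsto r^d\int_Ke^{r\theta\cdot(u-p)}\,du=\int_{r(K-p)}e^{\theta\cdot u}\,du
\]
is nondecreasing. Its logarithmic derivative at $r=1$ gives $\theta\cdot(p-t)\le d$. On the other hand, $\theta\cdot(p-t)\ge\delta_K(t)\,\theta\cdot p\ge\delta_K(t)|\theta|/2$. So $t\in Y$ implies $|\theta|\le4d/\eta$. By Cauchy--Schwarz and a change of variables,
\[
\int_Y\frac{dt}{v_K}\lesssim|Y|^{1/2}\Big(\int_Y\frac{dt}{\det\Sigma}\Big)^{1/2}\le|Y|^{1/2}\,\big|\{|\theta|\le4d/\eta\}\big|^{1/2}\lesssim\eta^{(1-d)/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
On $\Omega$ we have $\delta\ge a/2$. Thus $O(\log s)$ dyadic layers $Y$ of $\Omega^+$, with $\eta\gtrsim1/(s\ell)$, cover $\Omega$.

For $d\ge3$, use the second term of \eqref{eq:density}. A layer contributes $O(s\ell\,\eta^{-(d-3)/2})=O((s\ell)^{(d-1)/2})$.

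For $d=2$, use the third term. H\"older's inequality and Lemma~\ref{lem:layer} give
\[
\int_Yv^{-2/3}\le|Y|^{1/3}\Big(\int_Yv^{-1}\Big)^{2/3}\lesssim1,
\]
so a layer contributes $O(s\ell^{1/3}\log(2\ell))$.

Sum over the layers and apply Claim~\ref{clm:sampling}.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:shape}]
Use Theorem~\ref{thm:pointwise} with $\ell$ replaced by $s$. On the cube $[-1,1]^d$ we have $v(t)=\prod_i2(1+a-|t_i|)$. The first term of \eqref{eq:density} then integrates to $O(s\log^ds)$. By affine invariance, this holds on every parallelepiped and for every $\lambda>0$.

Choose a polytope $P$ with $\Omega\subseteq P\subseteq\Omega^+$ and $N\le N_\Omega(c/s^2)$ vertices. It can be triangulated into at most $N^{d+1}$ simplices. Every point of a simplex has a relative neighborhood that is a parallelepiped. By compactness and affine invariance, a simplex is therefore a union of $O(1)$ parallelepipeds $\Pi$.

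On each such $\Pi$ we have $\tau_\Omega\le2\tau_{\Omega^+}\le2\tau_\Pi$ and $s_\Pi\lesssim s$. Summing the bounds for the parallelepipeds gives a majorant of $\tau_\Omega$ with integral $O(sN^{d+1}\log^ds)$, independent of $\mu$ and $\epsilon$. Apply Claim~\ref{clm:sampling}, noting that $N$ is at most polynomial in $s$.
\end{proof}

\section{Lower bound}\label{sec:lower}

Call $S\subseteq\Omega$ an \emph{$(s,\epsilon)$-spike set} if some $f=\sum_{\xi\in\Lambda}c_\xi e_\xi$ with $|\Lambda|\le s$ satisfies
\begin{equation}\label{eq:spike}
\epsilon s\sum_\xi|c_\xi|^2+8\,\|f1_{\Omega\setminus S}\|_\Omega^2<\|f\|_\Omega^2.
\end{equation}

\begin{claim}\label{clm:needle}
If $\Omega$ contains $m$ disjoint $(s,\epsilon)$-spike sets, then $q_\Omega(s,\epsilon)\ge m/3$.
\end{claim}

\begin{proof}
Run a $q$-query method with all answers equal to zero. Some spike set $S$ is queried with probability at most $q/m$. Let $f$ satisfy \eqref{eq:spike} for $S$, and let $\mu$ be uniform on its frequencies. Then $\smu\le s$, and $f=\mathcal F_\mu^*x$ with $\|x\|_\mu^2\le s\sum|c_\xi|^2$.

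With this prior and $y=n=0$, the method must return zero with probability at least $2/3$. Now take $y=f$ and $n=-f1_{\Omega\setminus S}$, with the same random choices. The two runs agree unless $S$ is queried. So the method returns zero with probability at least $2/3-q/m$, and by \eqref{eq:spike} this answer is wrong. Hence $2/3-q/m\le1/3$.
\end{proof}

To construct spike sets in a cap, we scale by a constant and apply a rigid motion. We may then assume that $\Omega\subseteq[0,1]^d$, that $\Omega$ contains a ball of radius $c$, and that it touches $\{t_1=0\}$ at a point $o$. The \emph{cap of depth $X$} is $\Cp=\Omega\cap\{t_1\le X\}$. It contains $o+X(\Omega-o)$. A ball has $\gtrsim X^{-(d-1)/2}$ disjoint caps of depth $X$. In this section we write characters as $e^{i\xi\cdot t}$.

\subsection{Dimension three and higher}

\begin{proof}[Proof of Theorem~\ref{thm:lower} for $d\ge3$]
Let $k=\lfloor(s-1)/2\rfloor$, $\beta=\ell/(40k)$ and $X=C_1\log^2s/(s\ell)$, with $C_1$ large. If the constant $C$ of the theorem is large in terms of $C_1$, then $\ell\ge C\log s$ gives $X\le\beta\le1/10$. With $T_k$ the Chebyshev polynomial, let
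\[
f(t)=T_k\Big(\frac{\cos(\beta+t_1)}{\cos(\beta+X)}\Big).
\]
This function has at most $s$ frequencies, and $|f|\le1$ on $\Omega\setminus\Cp$.

For $0\le t_1\le X/2$ the argument of $T_k$ is at least $1+\beta X/4$. There $f\ge\frac12e^{k\sqrt{\beta X}/4}\ge\frac12s^{c\sqrt{C_1}}$. This part of $\Omega$ has volume $\gtrsim X^d\ge s^{-2d}$, so $\|f\|_\Omega^2\ge s$ for large $C_1$.

On all of $\RR^d$ we have $|f|\le T_k(\sec2\beta)\le e^{4k\beta}=e^{\ell/10}$. By Parseval's identity, $\epsilon s\sum|c_\xi|^2\le\epsilon s(e+1/\epsilon)^{1/5}\le1$. Thus every cap of depth $X$ is a spike set, and Claim~\ref{clm:needle} applies.
\end{proof}

\subsection{Evanescent waves from few frequencies}

The next lemma gives a single set of $k$ real frequencies that approximately spans many waves decaying like $e^{-Rt_1}$.

\begin{lemma}\label{lem:evanescent}
Let $k,m$ be positive integers and $1\le R\le F\le ck$. There is a set $\Lambda\subset\RR^2$ of $k$ frequencies with the following property. For each $a\in[5F,6F]$ and each integer $b\in[2m,3m]$, there is $\zeta=\zeta_{a,b}\in\mathbb C$ with
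\[
|\zeta-b/m|\le\frac1{2m},\qquad0<\Im\zeta\le\frac R{4Fm},
\]
such that, for every $p\in[0,1]^2$, the function
\[
t\longmapsto e^{-Rt_1}e^{ia(t_1-p_1)+iF\zeta(t_2-p_2)}
\]
is within $C\frac{Fm}R\exp\big(-\frac{ckR}{Fm}\big)$, uniformly on $[0,1]^2$, of a sum with frequencies in $\Lambda$ and coefficients of modulus at most $e^{Ck}$.
\end{lemma}

\begin{proof}
Define
\[
\alpha(\zeta)=F\sum_{j=m}^{4m}\frac1{j-m\zeta},\qquad E_\zeta(t)=e^{i\alpha(\zeta)t_1+iF\zeta t_2}.
\]
For negative real $\zeta$, the function $E_\zeta$ is a character. Also
\begin{equation}\label{eq:herglotz}
\Im\alpha(\zeta)=Fm\,\Im\zeta\sum_j|j-m\zeta|^{-2}.
\end{equation}
So $|E_\zeta(t)|\le1$ when $\Im\zeta>0$ and $t\in[0,1]^2$.

\emph{The curve passes through the required complex frequencies.}
Write $m\zeta=b+\eta$ with $|\eta|\le1/2$, and $\alpha(\zeta)=-F/\eta+\alpha_b(\eta)$. Pair the terms $j=b\pm l$ for $1\le l\le m$. They contribute at most $F\sum_{l\ge1}(l^2-\frac14)^{-1}=2F$ to $|\alpha_b|$. The other $m$ terms contribute at most $F$. Hence $|\alpha_b|\le3F$.

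Let $z=a+iR$, so that $5F\le|z|\le7F$. The map $\eta\mapsto-F/(z-\alpha_b(\eta))$ sends the disc $|\eta|\le1/2$ into $\{1/10\le|\eta|\le1/2\}$. It has a fixed point by Brouwer's theorem, and the corresponding $\zeta$ satisfies $\alpha(\zeta)=a+iR$. At this point the sum in \eqref{eq:herglotz} lies between $4$ and $110$. Therefore
\begin{equation}\label{eq:height}
\frac R{110Fm}\le\Im\zeta\le\frac R{4Fm}.
\end{equation}
The function in the lemma is $e^{-iap_1-iF\zeta p_2}E_\zeta(t)$, and its prefactor has modulus at most $e^{F\Im\zeta}$.

\emph{Interpolation from real points of the curve.}
Consider the fixed Jordan domain
\[
\mathcal D=\{|\zeta|<5,\ \Im\zeta>0\}\cup\{|\zeta+2|<1\}.
\]
The poles of $\alpha$ lie on its boundary. On the small disc $|\alpha|\le2F$, so $|E_\zeta(t)|\le e^{3F}$ throughout $\mathcal D$. Let $u$ be the harmonic measure in $\mathcal D$ of the lower half of the circle $|\zeta+2|=1$, and let $U$ be analytic with $\Re U=u$. Let $\phi$ map $\mathcal D$ conformally onto the unit disc. By the two-constants theorem, for each $t\in[0,1]^2$ the function
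\[
H(\phi(\zeta))=E_\zeta(t)e^{-3FU(\zeta)}
\]
is analytic and bounded by $1$ on the unit disc. The points $\zeta_{a,b}$ lie in $[\frac32,\frac72]+i(0,\frac12]$. On this rectangle, reflection across the real axis gives absolute constants with
\begin{equation}\label{eq:reflection}
u(\zeta)\le C\Im\zeta,\qquad1-|\phi(\zeta)|\ge c\,\Im\zeta.
\end{equation}

For $0\le j<k$ let $\zeta_j=-2+j/(2k)$ and $w_j=\phi(\zeta_j)$. Take $\Lambda=\{(\alpha(\zeta_j),F\zeta_j)\}$. Let $B$ be the Blaschke product with zeros $w_j$. These zeros lie in a fixed compact subset of the disc, so $|B(w)|\le e^{-ck(1-|w|)}$. Also $|w_i-w_j|\ge c|i-j|/k$, so $|B'(w_j)|\ge e^{-Ck}$.

Integrate $H(z)/(B(z)(z-w))$ over circles tending to the unit circle. The residue theorem gives
\[
\Big|H(w)-\sum_j\frac{B(w)}{B'(w_j)(w-w_j)}H(w_j)\Big|\le\frac{|B(w)|}{1-|w|}.
\]
Put $w=\phi(\zeta_{a,b})$, which is at distance at least $c$ from all $w_j$. Multiply by $e^{3FU(\zeta)}$ and by the prefactor above. Each $H(w_j)$ is a constant multiple of the character $E_{\zeta_j}(t)$, and the resulting coefficients are at most $e^{Ck}$. By \eqref{eq:reflection}, the error is at most
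\[
\frac C{\Im\zeta}\exp\big((CF-ck)\Im\zeta\big).
\]
If $F/k$ is below a sufficiently small constant, \eqref{eq:height} completes the proof.
\end{proof}

\subsection{Many spikes in one cap}

\begin{theorem}\label{thm:cap}
Let $\Cp$ be a cap of depth $X\le1$, and let $W$ be its width in the coordinate $t_2$. Put $A=4d\log k$ and $\Gamma=A^d$. Suppose that $k$ is large and $kXW\ge\Gamma^6$. Then $\Cp$ contains $\gtrsim k/\Gamma^5$ disjoint sets $S$, each admitting a sum $f$ of $k$ characters, with coefficients at most $e^{Ck}$, such that
\[
\|f\|_\Omega=1,\qquad\|f1_{\Omega\setminus S}\|_\Omega^2\lesssim A^{-2}.
\]
\end{theorem}

\begin{proof}
Set
\[
F=\frac1\Gamma\sqrt{\frac k{XW}},\qquad R=\frac AX,\qquad m=\lceil\Gamma FW\rceil.
\]
Then $FXW\ge\Gamma^2$. Since $X,W\le1$, it follows that
\[
FX\ge\Gamma^2,\qquad R\le F\le\frac k{\Gamma^4},\qquad mX\ge1,\qquad\frac{kR}{Fm}\ge\frac{A\Gamma}2,\qquad\frac{Fm}R\le k.
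\]
Thus Lemma~\ref{lem:evanescent} applies, with error at most $e^{-A}$ for large $k$.

\emph{The sets.}
Let $\pi(t)=(t_1,t_2)$. The planar convex set $\pi\Cp$ contains a disc of radius $cX$ and has width $W$ in $t_2$, so its area is $\gtrsim XW$. Let $\sigma(z)$ be the $(d-2)$-dimensional volume of the fiber of $\Cp$ over $z$, with $\sigma=1$ on $\pi\Cp$ if $d=2$. Let $\sigma_*=\sigma(z_*)$ be its maximum. Then $\sigma_*\ge|\Cp|\gtrsim k^{-d}$. Define
\[
Z=\Big(1-\frac1A\Big)\pi(o)+\frac1{2A}\big(z_*+\pi\Cp\big)\subseteq\pi\Cp.
\]
On $Z$ we have $t_1\le1/R$. By convexity, we also have $\sigma\ge(2A)^{2-d}\sigma_*$ there.

The set $Z$ has area $\gtrsim XW/A^2$ and inradius $\gtrsim X/A$. Since $\Gamma/F\le X/A^2$, it contains
\[
\gtrsim\frac{XWF^2}{A^2\Gamma^2}\ge\frac k{\Gamma^5}
\]
disjoint grid squares $Q$ of side $\Gamma/F$. Our sets are $S=\Omega\cap\pi^{-1}Q$.

\emph{The functions.}
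Let $p$ be the center of $Q$. Average over $a\in\frac{2\pi}X\ZZ\cap[5F,6F]$ and integers $b\in[2m,3m]$ to define
\[
D(t)=\operatorname*{avg}_{a,b}e^{ia(t_1-p_1)+iF(b/m)(t_2-p_2)},\qquad\tilde D(t)=\operatorname*{avg}_{a,b}e^{ia(t_1-p_1)+iF\zeta_{a,b}(t_2-p_2)}.
\]
The function $D$ is a product of two Dirichlet kernels of width $\asymp1/F$. Its periods are $X$ and $2\pi m/F\ge W$, so one period rectangle $\Pi$ contains $\pi\Cp$. By orthogonality, $\int_\Pi|D|^2\asymp F^{-2}$. The usual tail bound for the Dirichlet kernel shows that only an $O(1/\Gamma)$ fraction of this integral lies outside $Q$.

To compare $\tilde D$ with $D$, expand each factor $e^{iF(\zeta_{a,b}-b/m)(t_2-p_2)}$ in its power series. On $\pi\Cp$ we have $|t_2-p_2|\le W$. Orthogonality on $\Pi$ bounds the term of order $j$, in $L_2(\pi\Cp)$, by $\frac1{j!}\big(\frac{FW}{2m}\big)^j\|D\|_{L_2(\Pi)}$. Hence
\[
\|\tilde D-D\|_{L_2(\pi\Cp)}\le\big(e^{1/(2\Gamma)}-1\big)\|D\|_{L_2(\Pi)}.
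\]
The function $g=e^{-Rt_1}\tilde D$ therefore satisfies
\[
\int_S|g|^2\gtrsim A^{2-d}\sigma_*F^{-2}\gtrsim k^{-d-3},\qquad\int_{\Cp\setminus S}|g|^2\lesssim\Gamma^{-1}\sigma_*F^{-2}.
\]
On $\Omega\setminus\Cp$ we have $|g|\le e^{-RX+R/(4m)}\le e^{-A/2}$. By Lemma~\ref{lem:evanescent}, there is a sum $f$ of $k$ characters with $|f-g|\le e^{-A}$ on $\Omega$. Since $e^{-A}=k^{-4d}$, these last two errors are negligible. So the fraction of $\int_\Omega|f|^2$ outside $S$ is $O(A^{d-2}/\Gamma)=O(A^{-2})$. Normalizing $f$ multiplies its coefficients by at most a power of $k$.
\end{proof}

\subsection{Completing the lower bounds}

\begin{proof}[Proof of Theorem~\ref{thm:lower} for $d=2$]
Let $k=\lfloor c_1\ell\rfloor$ with $c_1$ small. It tends to infinity with $s$. In the disc, $W\asymp\sqrt X$, so Theorem~\ref{thm:cap} applies with $X=C\Gamma^4k^{-2/3}$. There are $\gtrsim k^{1/3}/\Gamma^2$ disjoint caps of this depth. We obtain $\gtrsim k^{4/3}/\Gamma^7$ disjoint sets $S$, with associated functions $f$.

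We now use the remaining frequencies to subdivide these sets. Let $J=\lfloor s/k\rfloor$ and $h(\theta)=J^{-1/2}\sum_{j<J}e^{2\pi ij\theta}$. A $1-O(1/\log s)$ fraction of $\int_0^1|h|^2=1$ lies in an arc $I$ of length $\min\{1,(\log s)/J\}$. The circle $\RR/\ZZ$ contains $\gtrsim J/\log s$ disjoint translates $I+\theta$. For each of them and each pair $(S,f)$, consider
\[
f(t)\,h(\nu t_1-\theta)\qquad\text{and}\qquad S\cap\{t:\nu t_1\bmod1\in I+\theta\}.
\]
These sets are disjoint, and each function has at most $s$ frequencies. As $\nu\to\infty$, equidistribution shows that the squared norm of the function tends to $1$. Its part outside the set tends to $O(A^{-2}+1/\log s)$.

For large $\nu$ the product frequencies are distinct, so the squared coefficients sum to at most $ke^{2Ck}$. If $c_1$ is small and $\epsilon\le s^{-5}$, then $\epsilon ske^{2Ck}\lesssim s^2\sqrt\epsilon=o(1)$. So \eqref{eq:spike} holds. We have found $\gtrsim s\ell^{1/3}/\log^Cs$ disjoint spike sets, and Claim~\ref{clm:needle} applies.
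\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:shape}]
Return to the normalization $\BB\subseteq\Omega\subseteq d\BB$. We show that $\Omega$ has at least $N_\Omega(a)$ disjoint caps of depth $ca^3$, for small $a$.

Let $\gamma=a/(4d^2)$. For each unit vector $u$, choose $p_u\in\Omega$ maximizing $u\cdot t+\gamma|t|^2$. Then $u\cdot p_u\ge\max_\Omega u\cdot t-a/4$. With $u'=u+2\gamma p_u$, the maximizing property also gives
\[
u'\cdot(p_u-t)\ge\gamma|t-p_u|^2\qquad(t\in\Omega).
\]
Since $1/2\le|u'|\le2$, the cap with outer normal $u'$ and depth $ca^3$ lies within distance less than $a/8$ of $p_u$.

Choose a maximal $a/4$-separated subset of the points $p_u$. Their caps are disjoint. Their convex hull has support function within $a/2$ of that of $\Omega$, so it contains $(1-a/2)\Omega$. Dilating this hull by $(1-a/2)^{-1}\le1+a$ shows that there are at least $N_\Omega(a)$ points.

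Take $a=c's^{-1/7}$, where the constant $c'>0$ accounts for the choice of origin, and let $k=\lfloor s\rfloor$. In each cap $XW\gtrsim X^2\gtrsim a^6$, so Theorem~\ref{thm:cap} applies for large $s$. Its sets are $(s,\epsilon)$-spike sets when $\epsilon$ is small enough. Claim~\ref{clm:needle} gives the lower bound. The equivalence in Theorem~\ref{thm:shape} follows from the two bounds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sparse}]
For the upper bound, take $\mu$ uniform on $\Lambda$ and let $\epsilon\to0$. Then $\tau_\BB\to\tau_\BB^\Lambda$, and we integrate \eqref{eq:density} with $\ell=s$. For the lower bound, each of the disjoint spike sets constructed for Theorem~\ref{thm:lower} contributes at least $7/8$ to the integral.
\end{proof}

\section{Conclusion and Open Problems}

In dimension two and above, the cost of sampling without knowing the spectrum depends on the geometry of the boundary. Several questions remain.
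\begin{itemize}
\item Our bounds match only up to powers of $\log s$, and we have not optimized the dependence on $d$. What are the exact logarithmic factors?
\item Theorem~\ref{thm:shape} decides when $q_\Omega(s)=s^{1+o(1)}$. It does not give the exponent for every individual body. Is there a geometric formula for that exponent?
\item What happens when the error is averaged against a Gaussian, or another log-concave measure, on $\RR^d$?
\item When $\mu$ is known, $O(s\log s)$ samples suffice. Can such a design be found on an arbitrary convex body in time polynomial in $s$, $d$ and $\log(1/\epsilon)$?
\end{itemize}

\appendix
\section{Prior work on Fourier constrained interpolation}\label{app:prior}

\paragraph{One dimension.}
The closest work is \cite{AKM19}, from which we take the problem and the regression framework. Leverage bounds for Fourier-sparse functions on an interval appear in \cite{BE06,Kos08,Erd17,CKPS16,CP19}. Erd\'elyi, Musco and Musco \cite{EMM20} treat Gaussian and Laplace measures on the line. Meyer and Musco \cite{MM20} use universal sampling to study kernel selection. Recent work gives optimal extrapolation bounds \cite{Zha26} and algorithms for unknown sparse and multiband spectra \cite{CCSW26}, again on an interval.

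\paragraph{Higher dimensions.}
Leverage sampling for a known function space works on general domains \cite{CM17,Bac17,DC22}. Bounds are available for particular spaces, including Gaussian and Mat\'ern kernels \cite{AKM17,CY21} and polynomials on convex bodies \cite{Pry17}. These results do not take a supremum over priors. The multivariate sparse Fourier transform of \cite{JLS23} assumes separated frequencies. We know of no earlier polynomial separation between spectrum-blind and spectrum-aware sampling on a convex body of fixed dimension.

\paragraph{Origins of the tools.}
Bounding leverage by shifting and averaging goes back to \cite{BE06} and is used in \cite{AKM19}. The bound for polytopes is a modest extension of that argument. Inequality \eqref{eq:turan} is an elementary estimate of Tur\'an type. Comparing traces in space and in frequency is in the spirit of Landau \cite{Lan67}, and the frequency splitting that ends Theorem~\ref{thm:small} resembles Rumin's method \cite{Rum11}. The proof of Lemma~\ref{lem:layer} uses the exponential family behind the entropic barrier \cite{BE15}.

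The trigonometric polynomial used for $d\ge3$ is Dolph's window \cite{Dol46}. Berry \cite{Ber94} observed that evanescent waves are limits of superpositions of real plane waves. Our use of this idea requires a curve that represents many such waves at once, together with a bound on the number of frequencies. The power series comparison in Theorem~\ref{thm:cap} is the perturbation argument of Duffin and Eachus \cite{DE42}.

\end{document}
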